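# Uniqueness and sharp thresholds for separate-variable blow-up profiles of $\mathsf u_t=\Delta \mathsf u^m+|x|^\sigma \mathsf u^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compactly supported radial blow-up profiles for $m>1$ and $\sigma>0$. For $N\ge4$ we prove that the profile is unique throughout its existence range $\sigma<\sigma_c$, and that its support changes from a ball to an annulus at exactly one exponent. This proves a conjecture of Iagar and Sánchez. For $N\le3$ we prove that profiles exist exactly for $\sigma$ in an interval $(0,\sigma^*]$ with $\sigma^*>\sigma_c$. There is one profile for $\sigma\le\sigma_c$, and there are at least two for $\sigma_c<\sigma<\sigma^*$. For $N=2,3$ there are at least $e^{c/(\sigma-\sigma_c)}$ annular profiles when $\sigma$ is slightly above $\sigma_c$.

## 1. Introduction

Let $m>1$, $N\ge 1$, $\sigma>0$, and put
$$q=\frac1m,\qquad \kappa=\frac2{1-q}>2,\qquad \sigma_c=\frac{2(m-1)(N-1)}{3m+1}.$$
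The function $\mathsf u=((m-1)(T-t))^{-1/(m-1)}V(|x|)^{1/m}$ solves the equation in the title exactly when
$$\Delta V+r^\sigma V=V^q,\qquad \Delta=\partial_r^2+\tfrac{N-1}r\partial_r. \tag{1}$$

A *good solution* of (1) is a solution that is positive on an interval $(\rho,R)$, where $R$ is its first zero after $\rho$ or $R=\infty$, that satisfies $V'(\rho)=0$, and that is of one of three types:

- (P1) $\rho=0$ and $V(0)>0$;
- (P2) $\rho=0$ and $V(0)=0$;
- (P3) $\rho>0$ and $V(\rho)=0$.

We call it *positive* if $R=\infty$, *crossing* if $R<\infty$ and $V'(R)<0$, and a *profile* if $R<\infty$ and $V'(R)=0$. Profiles are the "good profiles with interface" of [IS22] with connected positivity set. Extended by zero, they are $C^2$ solutions on $\mathbb R^N$. Conversely, every nonnegative radial solution on $\mathbb R^N$ is a profile or a positive good solution on each interval of positivity.

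### Previous results

Iagar and Sánchez [IS22] proved the following.

- For $N\ge4$, profiles exist when $0<\sigma<\sigma_c$. There are exponents $\sigma_0\le\sigma^0$ in $(0,\sigma_c)$ such that profiles are of type (P1) below $\sigma_0$, of type (P2) at $\sigma_0$ and $\sigma^0$, and of type (P3) above $\sigma^0$. They conjectured that type (P2) occurs at a single exponent, so that $\sigma_0=\sigma^0$.
- For $N=2,3$, profiles exist for $\sigma\le\sigma_c$, and these are all of type (P1). Existence persists slightly beyond $\sigma_c$.

For $N=1$ they showed in [IS20] that the number of profiles is unbounded as $\sigma\downarrow0$.

The best non-existence result is due to Iagar and Laurençot [IL22]. There is no nontrivial nonnegative solution in $H^1\cap L^{1+q}\cap L^2(|x|^\sigma dx)$, radial or not, if $N\ge4$ and $\sigma\ge\sigma_c$, or if $N\le3$ and
$$\sigma\ge\sigma_{IL}:=\min\{N,2\}\,\frac{m-1}{m+1}.$$
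They left open where non-existence begins when $N\le3$.

Uniqueness is known for $\sigma=0$ [CEF98]. It was recently proved for non-increasing profiles when $\max\{-N,-2\}<\sigma<0$ [IL26]. I know of no uniqueness result for $\sigma>0$, where profiles are never monotone and may have a hole.

### New results

**Theorem A.** *Let $N\ge4$.*

1. *For every $\sigma\in(0,\sigma_c)$ there is exactly one profile.*
2. *There is $\sigma_0\in(0,\sigma_c)$ such that this profile is of type (P1) for $\sigma<\sigma_0$, of type (P2) for $\sigma=\sigma_0$, and of type (P3) for $\sigma>\sigma_0$. Its inner radius tends to infinity as $\sigma\uparrow\sigma_c$.*
3. *For $\sigma\ge\sigma_c$ every good solution is crossing. Thus there is no nontrivial nonnegative radial solution on $\mathbb R^N$, whatever its behaviour at infinity.*

**Theorem B.** *Let $N\in\{1,2,3\}$. There is $\sigma^*\in(\sigma_c,\sigma_{IL})$ such that a profile exists if and only if $0<\sigma\le\sigma^*$. There is exactly one profile if $0<\sigma\le\sigma_c$, and there are at least two if $\sigma_c<\sigma<\sigma^*$.*

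**Theorem C.** *Let $N\in\{2,3\}$. There is $c>0$ such that, for all $\sigma>\sigma_c$ close to $\sigma_c$, there are at least $e^{c/(\sigma-\sigma_c)}$ profiles of type (P3). Moreover, profiles of type (P2) exist for an infinite sequence of exponents decreasing to $\sigma_c$.*

So the conjecture of [IS22] is true, and its analogue in dimensions two and three is false. We do not obtain a formula for $\sigma^*$, and we do not decide uniqueness at $\sigma=\sigma^*$.

The uniqueness proof adapts the generalized Pohozaev method of Yanagida [Y91], Kabeya–Tanaka [KT99] and Shioji–Watanabe [SW13]. Counting zeros of the linearized equation with test functions $rV'+kV$ is classical; see Kwong [K89]. The key step here is to change $\sigma$ by tilting the weight about the zero of a linearized solution (Lemma 5). The resulting first variation has a definite sign.

## 2. The shooting family

We allow weights $K=\mu r^\sigma$, with $\mu>0$ and $\sigma\ge0$, in the equation $\Delta V+KV=V^q$. The rescaling
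$$V\mapsto\Lambda^{-\kappa}V(\Lambda r),\qquad \Lambda=\mu^{-1/(\sigma+2)}, \tag{2}$$
reduces to $\mu=1$ and preserves the type. We write $Z=KV^{1-q}$, so that $\Delta V=V^q(1-Z)$.

**Lemma 1.** *For all $A,\rho\ge0$ there is a unique solution $V(\cdot;A,\rho)$ with $V(\rho)=A$ and $V'(\rho)=0$ that is positive to the right of $\rho$. Extend it by $A$ on $[0,\rho]$. It depends continuously on $(A,\rho,\mu,\sigma)$ in $C^1_{\rm loc}[0,R)$ and in $C^2_{\rm loc}(\rho,R)$.*

*Locally uniformly in the parameters, there are $\ell,C>0$ such that two solutions $V,\tilde V$ with the same $(A,\rho)$ and weights $K,\tilde K$ satisfy*
$$|\tilde V/V-1|+|(\tilde V/V)'|\le C(r-\rho)\|\tilde K-K\|_{L^\infty(\rho,\rho+\ell)}\quad\text{on }(\rho,\rho+\ell]. \tag{3}$$

*Proof.* The problem is equivalent to
$$V(r)=A+\int_\rho^r\tau^{1-N}\int_\rho^\tau \xi^{N-1}F\,d\xi\,d\tau,\qquad F=V^q-KV. \tag{4}$$
For $A$ near a positive value, everything follows from the contraction principle and Gronwall's inequality. So let $A$ be small.

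As long as $Z\le q/(2N)$, we have $0<V'\le\min\{r-\rho,r/N\}V^q$, and hence $V''\ge V^q/(2N)$. Integrating these inequalities gives
$$V^{1-q}\le A^{1-q}+(r-\rho)^2/\kappa,\qquad V-A\ge c(r-\rho)^\kappa. \tag{5}$$
Therefore they hold on $[\rho,\rho+\ell]$ for a uniform $\ell$. We may assume that $(\sup K)(\sup V^{1-q})\le q/(2N)$ there, for all weights and solutions considered. Letting $A\downarrow0$ gives existence for $A=0$.

For two solutions, $M(r)=\sup_{(\rho,r]}|\log(\tilde V/V)|$ is finite by (5). We have
$$\frac{\partial\log F}{\partial\log V}=\frac{q-Z}{1-Z}\in[0,q],\qquad \Big|\frac{\partial\log F}{\partial K}\Big|\le2V^{1-q}.$$
By (4), both $M(r)$ and $|\log(\tilde V'/V')(r)|$ are at most $qM(r)+2V(r)^{1-q}\|\tilde K-K\|_\infty$. Hence
$$|\tilde V/V-1|+|\tilde V'/V'-1|\le CV^{1-q}\|\tilde K-K\|_\infty .$$
This gives uniqueness. It also gives (3), because $V'/V\le(r-\rho)V^{q-1}$ and $\tilde V/V\to1$ at $\rho$. Continuous dependence follows from (5), compactness and uniqueness. The equation has linear growth, so the solution continues up to its first zero. ∎

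We parametrize good solutions by $p\in\mathbb R$:
$$V_p=V(\cdot;p,0)\quad(p\ge0),\qquad V_p=V(\cdot;0,-p)\quad(p<0).$$
The types (P1), (P2), (P3) correspond to $p>0$, $p=0$, $p<0$.

Crossing is an open condition on the parameters. Indeed, $V''$ is bounded near a transversal zero, so nearby solutions keep $V'\le-c$ there until they vanish.

As $p\to\infty$, $V_p/p$ tends to the solution of $\Delta U+r^\sigma U=0$ with $U(0)=1$, $U'(0)=0$. This Bessel-type function has a simple first zero $R_\infty$. Thus $V_p$ is crossing for large $p$, locally uniformly in $\sigma$.

We need two facts about small decreasing solutions. First, if $V\ge0$ is strictly decreasing on $[r_1,r_2]$ and $Z\le\frac12$ there, then $V''\ge\frac12(V-V(r_2))^q$. Multiplying by $V'$ and integrating twice gives
$$r_2-r_1\le CV(r_1)^{1/\kappa}. \tag{6}$$
Second, near the endpoint $R$ of a profile, integrating the equation from $R$ gives $0<-V'\le C(R-r)V^q$. Hence
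$$V'<0,\qquad V^{1-q}\le C(R-r)^2\qquad\text{near }R. \tag{7}$$

## 3. A Pohozaev function and uniqueness

Set
$$a=\frac{2(N-1)}{3+q}=\frac{\sigma_c}{1-q},\qquad b=1+\frac{\sigma_c}2=2a+2-N,\qquad B=a(b-a).$$
Since $(3+q)(b-a)=4+2q-N(1+q)$, we have $B=0$ for $N=1$, $B>0$ for $N=2,3$, and $B<0$ for $N\ge4$.

Let $w=r^aV$ and $t=r^b/b$, and write a dot for $d/dt$. Then (1) becomes
$$\ddot w+Qw=w^q,\qquad Q=r^{\sigma-\sigma_c}+Br^{-2b}.$$
Define
$$J=\frac{\dot w^2}2+\frac{Qw^2}2-\frac{w^{1+q}}{1+q},\qquad H=\frac J{w^2},\qquad P=-\frac{\dot w}w .$$
Direct computation gives
$$J'=\tfrac12Q'w^2,\qquad \dot P=P^2+Q-w^{q-1}=\frac{P^2+Q}\kappa+(1+q)H. \tag{8}$$
With $y=rV'/V$ we have $P=-r^{-b}(a+y)$ and
$$H=\frac{ab+2ay+y^2}{2r^{2b}}+r^{-\sigma_c}\Big(\frac{r^\sigma}2-\frac{V^{q-1}}{1+q}\Big). \tag{9}$$

We record the behaviour at the left endpoint.

- If $p<0$, then $J(\rho)=0$.
- If $p=0$, then $V$ and $rV'$ are $O(r^\kappa)$, so $J=O(r^{2a-2b+2\kappa})\to0$.
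- If $p>0$, then $y=O(r^2)$, so
$$H=\tfrac12ab\,r^{-2b}+O(r^{-\sigma_c}). \tag{10}$$
In particular $J>0$ near $0$ when $N\ge2$.

We shall also use the following fact:
$$\text{a positive solution cannot have }J\ge0\text{ on a half-line.} \tag{11}$$
Otherwise, by (8), $w^{1/\kappa}$ would be a positive supersolution of $d^2/dt^2+Q/\kappa^2$. This operator is oscillatory, since $t^2Q\to\infty$.

The sign of $Q'$ is as follows, where $r_*^{\sigma+2}=2bB/(\sigma-\sigma_c)$ in cases (i) and (iv).

| Case | Range | Sign of $Q'$ |
|---|---|---|
| (i) | $N\ge4$, $0\le\sigma<\sigma_c$ | positive for $r<r_*$, negative for $r>r_*$ |
| (ii) | $N=2,3$, $0\le\sigma\le\sigma_c$ | negative; we put $r_*=0$ |
| (iii) | $N\ge4$, $\sigma\ge\sigma_c$ | positive |
| (iv) | $N\le3$, $\sigma>\sigma_c$ | negative for $r<r_*$, positive for $r>r_*$ |

In case (iii), $J$ is positive and increasing. By (11), $R<\infty$, and $J(R)>0$ means that the solution is crossing. This proves Theorem A(3).

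**Proposition 2.** *In cases (i) and (ii), $V_p$ is positive if and only if $J<0$ somewhere. Otherwise $J>0$ on $(\rho,R)$. There is $p_*(\sigma)$ such that $V_p$ is positive for $p<p_*$, a profile for $p=p_*$, and crossing for $p>p_*$.*

*Proof.* The function $J$ increases strictly before $r_*$ and decreases strictly after it, and $\liminf_{r\downarrow\rho}J\ge0$. If $R<\infty$, then $J(R)\ge0$, so $J>0$ on $(\rho,R)$. With (11), this proves the first two assertions.

Thus positivity is an open condition on $(p,\sigma)$, and it holds for $p\le-r_*$. Crossing is open and holds for large $p$. By connectedness, it remains only to show that there is at most one profile.

Suppose that $u=V_p$ and $v=V_{\tilde p}$ are profiles, with $p<\tilde p$. Let $\rho$ be the left endpoint of $u$, and let $T=\min\{R_u,R_v\}$. If $\rho>0$, then $\rho<r_*<R_v$, since $J_u$ must rise from zero and $J_v$ must fall to zero. So in all cases $\rho<T$ and $u(\rho)<v(\rho)$.

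On $(\rho,T)$ put $h=u/v$ and, following [SW13],
$$X=h^2J_v-J_u=w_u^2(H_v-H_u).$$
Then
$$X'=2hh'J_v,\qquad (r^{N-1}v^2h')'=r^{N-1}uv\,(u^{q-1}-v^{q-1}). \tag{12}$$
We have $X(\rho+)=0$. This is clear if $p<0$. If $p=0$, then $X=O(r^{2a-2b+2\kappa})$. If $p>0$, then (10) gives $X=O(r^{2a-\sigma_c})=O(r^{a(1+q)})$.

By (12), $h'>0$ just to the right of $\rho$. Suppose that $h'$ has a first zero $r_1\in(\rho,T)$. At $r_1$ we have $X>0$ and $P_u=P_v$, so
$$0<H_v-H_u=\frac{w_u^{q-1}-w_v^{q-1}}{1+q}.$$
Hence $u(r_1)<v(r_1)$, and $(r^{N-1}v^2h')'>0$ at $r_1$. This is impossible at a first zero. Therefore $h$ and $X$ are positive and increasing on $(\rho,T)$.

Since $h$ increases, $v(T)=0$. By (7) and (8),
$$H_v(r)=-\frac1{2w_v(r)^2}\int_r^TQ'w_v^2=O(T-r).$$
Thus $X(T-)=-J_u(T)\le0$, a contradiction. ∎

This proves Theorem A(1) and the uniqueness assertion of Theorem B.

## 4. Perturbing a profile

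Let $u$ be a profile on $(\rho,R)$, with any $N\ge1$ and $\sigma>0$. Put
$$L=\Delta+r^\sigma-qu^{q-1}.$$
By (7), $qu^{q-1}-r^\sigma\ge c(R-r)^{-2}$ on some interval $[\hat r,R)$.

Take $\hat R_j\uparrow R$, and let $\psi_j$ solve $L\psi_j=0$ with $\psi_j(\hat r)=1$ and $\psi_j(\hat R_j)=0$. By the maximum principle, $\psi_j$ is decreasing on $[\hat r,\hat R_j]$ and increases with $j$ there. So $\psi_j$ converges in $C^2_{\rm loc}(\rho,R)$ to a solution $\psi$ with $\psi>0$ and $\psi'\le0$ on $[\hat r,R)$. We call $\psi$ the *principal solution*.

Since $r^{N-1}\psi'$ is increasing and nonpositive near $R$, the equation gives $\int^R(R-r)^{-2}\psi\,dr<\infty$. This forces
$$\psi(R-)=\psi'(R-)=0. \tag{13}$$
For any solution of $L\psi=0$, the quotient $\theta=\psi/u$ satisfies
$$(r^{N-1}u^2\theta')'=-(1-q)r^{N-1}u^{1+q}\theta. \tag{14}$$

**Lemma 3.** *If $J>0$ on $(\rho,R)$, then the principal solution has at most one zero in $(\rho,R)$.*

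*Proof.* In the variable $t$, (14) reads $\frac d{dt}(w^2\dot\theta)=-(1-q)w^{1+q}\theta$. For $\omega=w^{1-q}\dot\theta$ this gives
$$w^{1+q}\dot\omega=-(1-q)w^{1+q}\theta+(1+q)Pw^2\dot\theta.$$
Differentiating and using (8),
$$\frac d{dt}(w^{1+q}\dot\omega)=\big[(1+q)\dot P-(1-q)w^{q-1}\big]w^2\dot\theta=2(1+q)Hw^{1+q}\omega .$$
If $\theta\not\equiv0$, then $\omega\not\equiv0$, and $\omega$ has at most one zero because $H>0$. By Rolle's theorem, $\theta$ has at most two zeros. Thus $\psi_j$ has at most one zero in $(\rho,\hat R_j)$. Zeros of $\psi$ are simple, so they persist for $\psi_j$, and the claim follows. ∎

We say that a sequence of good solutions $v_n$ *bounces* if, for large $n$, the positivity interval of $v_n$ contains a point $r_n$ with
$$v_n'(r_n)=0,\qquad r_n\to R,\qquad v_n(r_n)\to0.$$
The next lemma passes from linear to nonlinear information at the interface. Its last step is a comparison argument of the kind used in [CEF96, IL26].

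**Lemma 4.** *Let $u_n,v_n$ be good solutions with weights $K_n,\tilde K_n$, whose parameters $(p,\mu,\sigma)$ tend to those of $u$. Let $\varepsilon_n\ne0$ have constant sign. Assume:*

- *(a) each $u_n$ is a profile and decreases on $[\bar r,R_n]$, for a fixed $\bar r<R$;*
- *(b) $|\tilde K_n-K_n|\le C|\varepsilon_n|$ on $[0,R+1]$, and $\phi_n=(v_n-u_n)/\varepsilon_n\to\phi$ in $C^1_{\rm loc}(\rho,R)$;*
- *(c) $W=r^{N-1}(\psi\phi'-\phi\psi')$ has a negative limit at $R$.*

*If $\varepsilon_n>0$, then $v_n$ is crossing for large $n$. If $\varepsilon_n<0$, then $v_n$ bounces.*

*Proof.* Fix any $M>0$. By (c) and (13), near $R$ we have
$$(\phi/\psi)'\le-c/\psi^2\le-M(1/\psi)'.$$
Hence $\phi\le C_M\psi-M$ near $R$. Since $M$ is arbitrary, $\phi\to-\infty$ at $R$.

Next, $\Delta\phi_n=c_n\phi_n-f_n$, where
$$c_n=\frac{v_n^q-u_n^q}{v_n-u_n}-\tilde K_n,\qquad f_n=\frac{\tilde K_n-K_n}{\varepsilon_n}\,u_n .$$
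For small $\delta>0$ we have $c_n\ge1$ and $|f_n|\le1$ wherever $0\le u_n,v_n\le\delta$ and $r\le R+1$.

Choose $r_2\in(\bar r,R)$, as close to $R$ as we wish, with $u(r_2)<\delta$, $u'(r_2)<0$, $\phi(r_2)<-1$ and $\phi'(r_2)<0$. For large $n$, the corresponding inequalities hold for $u_n$, $v_n$ and $\phi_n$. By (a) and (6), $R_n\le r_2+C\delta^{1/\kappa}<R+1$.

While $\phi_n<-1$ we have $(r^{N-1}\phi_n')'<0$. So the inequalities $\phi_n<-1$ and $\phi_n'<0$ persist on $[r_2,R_n]$ as long as $0\le v_n\le\delta$.

If $\varepsilon_n>0$, they say that $v_n<u_n-\varepsilon_n$ and $v_n'<u_n'\le0$. So $v_n$ vanishes transversally before $R_n$.

If $\varepsilon_n<0$, they say that $v_n>u_n$ and $v_n'>u_n'$ for as long as $v_n$ decreases. Since $u_n'(R_n)=0$, the derivative $v_n'$ has a first zero $r_n\in(r_2,R_n)$, and $0<v_n(r_n)<\delta$. Finally, $\delta$ and $R-r_2$ can be taken arbitrarily small. ∎

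**Lemma 5 (tilting the weight).** *Suppose that the principal solution of $u=V_p$ has at most one zero in $(\rho,R)$. Let $u_n=V_{p_n}$ be profiles with exponents $\sigma_n$ that satisfy (a), with $(p_n,\sigma_n)\to(p,\sigma)$. Let $\varepsilon_n\to0$ be nonzero and of constant sign.*

*Then, along a subsequence, there are good solutions of (1) with exponent $\sigma_n+\varepsilon_n$, of the same type as $u_n$, which are crossing if $\varepsilon_n>0$ and which bounce if $\varepsilon_n<0$.*

*Proof.* We first control $\psi$ at the left endpoint. Put $\alpha=r^{N-1}u^2$, which is increasing near $\rho$, and $\theta=\psi/u$. We claim that
$$\alpha\theta'\text{ and }\alpha\theta\text{ are bounded near }\rho. \tag{15}$$
If $N=1$ and $p>0$, the equation is regular at $0$ and this is clear.

In all other cases $\int_\rho dr/\alpha=\infty$. Near $\rho$ the function $\theta$ has one sign; for this argument we may take it positive. Then $\alpha\theta'$ decreases in $r$, by (14). If $\alpha\theta'$ were positive at a point there, we would get $\theta\to-\infty$ as $r\downarrow\rho$. So $\alpha\theta'$ is nonpositive and decreasing, hence bounded near $\rho$. Integrating $\theta'$ and using that $\alpha$ increases bounds $\alpha\theta$. This proves (15).

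By (14) and (15), $r^{N-1}u^q\psi$ is integrable near $\rho$. So the integral
$$I=\int_\rho^Rr^{N-1+\sigma}\log(r/r_0)\,u\psi\,dr$$
converges for every $r_0>0$. If $\psi$ has a zero, let $r_0$ be that zero; the integrand is then nonnegative. If $\psi$ has no zero, take $r_0$ small. In either case $I>0$.

Let $v_n$ be the good solution with parameter $p_n$ and weight
$$\tilde K_n=r^{\sigma_n}(r/r_0)^{\varepsilon_n}.$$
Since $\sigma>0$, we have $|\tilde K_n-r^{\sigma_n}|\le C|\varepsilon_n|$ on $[0,R+1]$. By (3) and the linear equation for $\phi_n=(v_n-u_n)/\varepsilon_n$, a subsequence of $\phi_n$ converges in $C^1_{\rm loc}(\rho,R)$ to a solution of
$$L\phi=-r^\sigma\log(r/r_0)\,u.$$
Also by (3), $\chi=\phi/u$ and $\chi'$ tend to zero at $\rho$. So $W=\alpha(\theta\chi'-\chi\theta')\to0$ at $\rho$, by (15).

Since $W'=r^{N-1}\psi L\phi$, we obtain $W(R-)=-I<0$. Now apply Lemma 4 and then the rescaling (2), whose factors tend to $1$. ∎

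## 5. Proof of Theorem A(2)

Let $N\ge4$. Partition $[0,\sigma_c]$ into sets $S_+$, $S_0$, $S_-$, according as the (P2) solution $V_0$ is positive, a profile, or crossing. The sets $S_\pm$ are relatively open, and $\sigma_c\in S_-$.

For $\sigma=0$, the energy $\frac12V'^2+\frac12V^2-V^{1+q}/(1+q)$ of $V_0$ starts at zero, is non-increasing, and immediately becomes negative. So $V_0$ cannot vanish again, and $0\in S_+$. Therefore $S_0$ is a nonempty compact subset of $(0,\sigma_c)$.

Let $\sigma\in S_0$. By Proposition 2 and Lemma 3, we may apply Lemma 5 with $u_n=u=V_0$ and any sequence $\varepsilon_n\to0$ of constant sign. The solutions it produces are of type (P2), so they are the solutions $V_0$ for the exponents $\sigma+\varepsilon_n$. A bouncing sequence has $J(r_n)<0$ for large $n$, by (9), so its terms are positive by Proposition 2. Hence, for some $\delta>0$,
$$(\sigma-\delta,\sigma)\subset S_+,\qquad(\sigma,\sigma+\delta)\subset S_- .$$

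In particular $S_0$ is finite. An interval between two consecutive points of $S_0$ would be covered by the disjoint open sets $S_\pm$ and would meet both, which is impossible. Thus
$$S_0=\{\sigma_0\},\qquad S_+=[0,\sigma_0),\qquad S_-=(\sigma_0,\sigma_c].$$
By Proposition 2, $p_*(\sigma)$ has the sign of $\sigma_0-\sigma$. This is the stated classification.

Finally, each fixed $p$ is crossing at $\sigma_c$, and hence at nearby exponents. So $p_*(\sigma)\to-\infty$ as $\sigma\uparrow\sigma_c$. ∎

## 6. The threshold in low dimensions

In this section $N\le3$, $\sigma\ge\sigma_c$ and $\sigma>0$. We use a change of variables from [IS22, §2.3]:
$$k=\frac\sigma{1-q},\qquad\gamma=1+\frac\sigma2,\qquad s=\frac{r^\gamma}\gamma,\qquad G=r^kV=Z^{1/(1-q)}.$$
It gives
$$G_{ss}-\frac\nu sG_s+\Big(1+\frac\lambda{s^2}\Big)G=G^q, \tag{16}$$
where
$$\nu=\frac{(3+q)(k-a)}{2\gamma}\ge0,\qquad\lambda=\frac{k(k+2-N)}{\gamma^2}>0 .$$
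Let $\mathcal L$ be the linearization of (16), so that $L\psi=0$ is equivalent to $\mathcal L(r^k\psi)=0$. Differentiating (16) gives
$$\mathcal LG_s=-\frac\nu{s^2}G_s+\frac{2\lambda}{s^3}G,\quad\text{which is positive wherever }G_s\le0. \tag{17}$$

**Lemma 6.** *Let $G$ be a bounded positive solution of (16) on a half-line. Then $G_s$ is bounded near infinity. If $s_n\to\infty$ and $\int_{s_n-1}^{s_n+1}G_s^2\to0$, then $(G,G_s)(s_n)\to(1,0)$.*

*Proof.* We have $|G_{ss}|\le C(1+|G_s|)$. The mean value theorem and Gronwall's inequality on unit intervals then bound $G_s$ and $G_{ss}$. So every subsequence of $G(s_n+\cdot)$ has a further subsequence converging in $C^1[-1,1]$ to a constant $c$ with $c=c^q$.

Suppose $c=0$. Then $G_{ss}-\frac\nu sG_s\ge\frac12G^q$ on $[s_n-1,s_n+1]$ for large $n$. For a small fixed $\delta$, the function $\delta|s-s_n|^\kappa$ satisfies the reverse inequality, and it exceeds $G$ at the endpoints for large $n$. The maximum principle gives $G(s_n)\le0$, a contradiction. ∎

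**Lemma 7.** *Let $V=V(\cdot;A,\rho)$ with $\rho^\sigma A^{1-q}<1$. Then $G'>0$ up to a first critical point $r_M$, which is a nondegenerate maximum with $G>1$. The subsequent interval on which $G'<0$ is bounded. It ends either at $R$ or at a nondegenerate positive minimum.*

*Proof.* As long as $Z\le1$ we have $V'>0$. So $G'>0$ until after $G$ exceeds $1$. If $G'>0$ for ever, then $\Delta V+cr^\sigma V\le0$ on a half-line for some $c>0$, which contradicts Sturm's theorem. Thus $r_M$ exists and $G(r_M)>1$. By (16), $G_{ss}<0$ there.

Suppose that $G_s<0$ on a half-line. By Lemma 6, $G\to1$. The zeroth-order coefficient of $\mathcal L$ then tends to $1-q>0$, so $\mathcal L$ is oscillatory. But $-G_s$ is a positive supersolution by (17), a contradiction.

Finally, suppose that the descent ends at a point where $G>0$ and $G_s=G_{ss}=0$. By (17), $G_{sss}>0$ there. So $G_s>0$ just before that point, a contradiction. ∎

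The solutions in Lemma 7 therefore fall into three classes:

- $\mathcal C$: the first descent ends at a transversal zero;
- $\mathcal T$: it ends at a tangential zero;
- $\mathcal R$: it ends at a positive minimum. Equivalently, $G'(r')<0<G'(r'')$ for some $r'<r''$ in $(\rho,R)$.

By Lemma 1, $\mathcal R$ is open in $(A,\rho,\sigma)$. The class $\mathcal C$ is also open. Indeed, for nearby solutions $G'>0$ on the initial part where $Z<1$, the single nondegenerate maximum persists, and $rV'+kV<0$ near the transversal zero.

The terms of a bouncing sequence eventually lie in $\mathcal R$. This is because $V'(r_n)=0$ implies that $G$ has exceeded $1$ earlier, while $G(r_n)<1$ and $G'(r_n)>0$.

We write $\mathcal C_\sigma,\mathcal T_\sigma,\mathcal R_\sigma$ for the corresponding sets of parameters $p$.

**Lemma 8.** *Let $\sigma>\sigma_c$. Then $\mathcal C_\sigma$ contains all $p\le-r_*$. It also contains all large $p$, locally uniformly in $\sigma$.*

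*Proof.* If $p\le-r_*$, then $J$ is positive and increasing, so $V_p$ is crossing by (11). By (8), $P$ is increasing. The sign of $G'$ is that of $k-a-r^bP$, and $k>a$. So $G'$ changes sign only once.

For large $p$, the solution is crossing and $V_p/p$ is close to the function $U$ of Section 2. Fix a small $\delta$. Then $rV'+kV$ is positive on $[0,\delta]$ and negative on $[R_\infty-\delta,R]$, while $G>1$ on $[\delta,R_\infty-\delta]$. By (16), a positive local minimum of $G$ has $G<1$. So there is no such minimum. ∎

Profiles no longer satisfy $J>0$ when $\sigma>\sigma_c$. The following dichotomy replaces Lemma 3.

**Lemma 9.** *Let $p\in\mathcal T_\sigma$ and $u=V_p$. Either $\mathcal R_\sigma\neq\emptyset$, or the principal solution $\psi$ has at most one zero in $(\rho,R)$.*

*Proof.* Let $r_1<r_M$ be the first point where $Z=1$.

*Step 1: $\psi$ has at most one zero in $[r_1,R)$.* On $(r_M,R)$ the function $-G_s$ is a positive supersolution of $\mathcal L$. So $\psi_j$ has no zero there other than $\hat R_j$, and $\psi$ has none.

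On $(r_1,r_M)$ the function $\zeta=ru'+ku$ is positive, and
$$L\zeta=(\sigma+2)u^q(1-Z)<0 .$$
By Sturm comparison with this strict supersolution, $\psi$ has at most one zero in the closed interval $[r_1,r_M]$.

*Step 2: good solutions are ordered as long as $Z<1$.* Let $p_1<p_2$ and $v_i=V_{p_i}$, with left endpoints $\rho_i$, extended as in Lemma 1. Then $d=v_2-v_1>0$ just to the right of $\rho_2$. Suppose that $d$ first vanishes at $r_3$, and that $Z<1$ for both solutions up to $r_3$.

Both solutions are non-decreasing on $[\rho_2,r_3]$. Let $D$ be their common value at $r_3$, and put $z=D-v_1$. Then
$$r^{1-N}\big(r^{N-1}(dz'-zd')\big)'=\Big(\frac{D^q-v_1^q}{D-v_1}-\frac{v_2^q-v_1^q}{v_2-v_1}\Big)dz+(r^\sigma D-D^q)\,d<0 .$$
Here we used the concavity of $v\mapsto v^q$ and the inequality $r^\sigma D^{1-q}<1$. But $dz'-zd'$ vanishes at both $\rho_2$ and $r_3$, a contradiction.

*Step 3: a zero $r_0\in(\rho,r_1)$ of $\psi$ forces $\mathcal R_\sigma\ne\emptyset$.* Let $p_n\to p$ from one side. Put
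$$d_n=V_{p_n}-u,\qquad\varepsilon_n=-|d_n(r_0)|-|d_n'(r_0)|<0 .$$
A subsequence of $d_n/\varepsilon_n$ converges in $C^1_{\rm loc}(\rho,R)$ to a nontrivial solution $\phi$ of $L\phi=0$.

By Step 2, $(p-p_n)\phi\ge0$ on $(\rho,r_1)$. Zeros of $\phi$ are simple, so $\phi(r_0)\ne0$, and its sign is that of $p-p_n$. The Wronskian is constant:
$$W=-r_0^{N-1}\phi(r_0)\psi'(r_0).$$
We can make it negative by choosing the side from which $p_n\to p$. Then $V_{p_n}$ bounces, by Lemma 4 with $u_n=u$. ∎

### Proof of Theorem B

Let $\Sigma$ be the set of $\sigma>\sigma_c$ for which a profile exists. Let $\Sigma_0$ be the open set of $\sigma>\sigma_c$ for which $\mathcal R_\sigma\ne\emptyset$.

If $\sigma\in\Sigma_0$, then $\mathcal R_\sigma$ is open, and it is bounded by Lemma 8. Its infimum and supremum lie in $\mathcal T_\sigma$, so there are at least two profiles.

Every profile lies in $\mathcal T$ or $\mathcal R$. It follows that
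$$\Sigma=\{\sigma>\sigma_c:\mathcal T_\sigma\ne\emptyset\}.$$
Since $\mathcal C$ and $\mathcal R$ are open, Lemma 8 shows that $\Sigma$ is closed in $(\sigma_c,\infty)$. By [IL22], $\Sigma\subset(\sigma_c,\sigma_{IL})$.

*The set $\Sigma$ is nonempty.* For $N=2,3$ and $\sigma=\sigma_c$, the solution $V_0$ has $J<0$, so it is positive. Hence it lies in the open class $\mathcal R$.

For $N=1$ and $\sigma=0$, the solution $V_{1/2}$ is positive, periodic and nonconstant. So its derivative is negative at some point and positive at a later one. For small $\sigma>0$, $rV'+kV$ has the same signs at these points, and $\frac12\in\mathcal R_\sigma$.

*Every $\sigma\in\Sigma$ has an interval $(\sigma-\delta,\sigma)$ contained in $\Sigma_0$.* This is clear if $\sigma\in\Sigma_0$. Otherwise take $p\in\mathcal T_\sigma$. By Lemma 9, we may apply Lemma 5 with $u_n=V_p$ and any sequence $\varepsilon_n\uparrow0$. It gives $\sigma+\varepsilon_n\in\Sigma_0$ along a subsequence, which proves the claim.

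Together with closedness, this shows that $\Sigma=(\sigma_c,\sigma^*]$ for some $\sigma^*\in(\sigma_c,\sigma_{IL})$.

*Finally, $(\sigma_c,\sigma^*)\subset\Sigma_0$.* Suppose that $\sigma\in(\sigma_c,\sigma^*)$ and $\mathcal R_\sigma=\emptyset$. Take $\sigma_n\downarrow\sigma$ and $p_n\in\mathcal T_{\sigma_n}$. Along a subsequence, $p_n\to p\in\mathcal T_\sigma$.

Let $u=V_p$ and $u_n=V_{p_n}$, and fix $\bar r\in(r_M,R)$. For large $n$, the function $r^{k_n}u_n$, where $k_n=\sigma_n/(1-q)$, has negative derivative at $\bar r$. Since $p_n\in\mathcal T_{\sigma_n}$, it keeps decreasing up to $R_n$, so (a) holds. Lemmas 9 and 5, with $\varepsilon_n=\sigma-\sigma_n<0$, now give an element of $\mathcal R_\sigma$. This is a contradiction.

With Proposition 2 for $\sigma\le\sigma_c$, the theorem is proved. ∎

## 7. Proof of Theorem C

Let $N=2,3$. At $\sigma=\sigma_c$ we have $\lambda=a(b-a)/b^2\le\frac14$ and
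$$\kappa(\kappa+N-2)-\gamma^2\kappa(\kappa-1)=B>0 .$$
Fix $\bar\sigma>\sigma_c$ such that $\lambda\le\frac13$ and $\gamma^2(\kappa-1)\le\kappa+N-2$ on $[\sigma_c,\bar\sigma]$. Throughout this section, $\sigma$ lies in this interval and $p\le0$.

**Step 1: all critical points of $G$ are nondegenerate.** The function $\bar V=(r^2/[\kappa(\kappa+N-2)])^{\kappa/2}$ solves $\Delta\bar V=\bar V^q$. The number $M=\sup_{(0,r]}V_p/\bar V$ is finite by (5), and (4) gives $M\le M^q$. Hence $V_p\le\bar V$, and so
$$G^{1-q}\le\frac{s^2}{\kappa(\kappa-1)}. \tag{18}$$

Define
$$E=\frac{G_s^2}2+\Big(1+\frac\lambda{s^2}\Big)\frac{G^2}2-\frac{G^{1+q}}{1+q},\qquad e_0=\frac1{1+q}-\frac12=\frac1{2(\kappa-1)}.$$
The energy $E$ tends to zero at the left endpoint, and
$$E_s=\frac\nu sG_s^2-\frac\lambda{s^3}G^2. \tag{19}$$

Wherever $E\le0$ we have $G^{1-q}\le\kappa/(\kappa-1)$. Since $(\kappa/(\kappa-1))^\kappa\le4$, this and (18) give $G^2\le4\min\{1,(s/\kappa)^{2\kappa}\}$ there. Integrating (19) over intervals where $E<0$ yields
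$$E\ge-4\lambda\int_0^\infty\min\{1,(s/\kappa)^{2\kappa}\}\frac{ds}{s^3}=-\frac{4\lambda}\kappa e_0\ge-\frac23e_0 . \tag{20}$$

At a degenerate critical point, (16) gives $G^{1-q}=s^2/(s^2+\lambda)$, and so $E=-e_0G^{1+q}$. By (18), $s^2+\lambda\ge\kappa(\kappa-1)$ there. Bernoulli's inequality gives
$$G^{1+q}=\Big(1-\frac\lambda{s^2+\lambda}\Big)^{\kappa-1}\ge1-\frac\lambda\kappa\ge\frac56 .$$
This contradicts (20).

**Step 2: $R<\infty$ when $\sigma>\sigma_c$.** Suppose $R=\infty$. Since $J$ increases for $r>r_*$, (11) shows that $J<0$ there. This implies $Z<2/(1+q)$. So $G$, $G_s$ and $E$ are bounded near infinity.

By (19), $\int^\infty G_s^2\,ds/s<\infty$. Hence there is a sequence $s_n$ as in Lemma 6. Along it $E\to-e_0$, which contradicts (20).

**Step 3: counting maxima.** For $\sigma>\sigma_c$, let $\mathcal N(p,\sigma)$ be the number of local maxima of $G$. By Steps 1 and 2 it is finite and lower semicontinuous, and it is locally constant at crossing solutions. We claim that near a profile it can increase by at most one.

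A profile with $p\le0$ has $J(\rho)=J(R)=0$, so $R>r_*$. Let $v_n$ be solutions whose parameters tend to those of the profile, and fix $r_2<R$ close to $R$. For large $n$, the number of maxima up to $r_2$ is the same as for the profile.

After $r_2$, $v_n$ decreases until it either vanishes or has a critical point $r_n$. On this stretch $G$ is small, so by (16) it has no maximum. If a critical point occurs, then $r_n\to R$ and $v_n(r_n)\to0$, by (6) applied from points arbitrarily close to $R$.

Beyond $r_n$ we have $v_n=V(\cdot;v_n(r_n),r_n)$. By Lemma 8, $V(\cdot;0,R)$ belongs to the open class $\mathcal C$. So exactly one more maximum occurs. This proves the claim.

Now consider a path in $\{p\le0,\ \sigma_c<\sigma\le\bar\sigma\}$ that starts with $\mathcal N\le j$ and ends with $\mathcal N>j$. Let $\tau$ be the infimum of the path parameters at which $\mathcal N>j$. By lower semicontinuity, $\mathcal N\le j$ at $\tau$. So $\mathcal N$ is not locally constant at $\tau$, and the solution there is not crossing. It is therefore a profile, and by the claim it has $\mathcal N=j$.

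**Step 4: $\mathcal N(0,\sigma)$ is exponentially large.** For $p=0$ and $\sigma=\sigma_c$ we have $\nu=0$, so (19) gives $E|_{s=1}=-3\delta$ for some $\delta>0$. For $\sigma$ near $\sigma_c$, it follows that $E|_{s=1}\le-2\delta$.

While $E\le0$ we have $G_s^2\le2e_0<1$. By (19) and (20),
$$-\tfrac23e_0\le E\le-\delta\qquad\text{for }1\le s\le e^{\delta/\nu}.$$
On this interval, $(G,G_s)$ stays in a fixed compact subset of $(0,\infty)\times\mathbb R$.

There is $\ell$ such that, for $\sigma$ near $\sigma_c$, every subinterval of length $\ell$ contains a maximum of $G$ in its interior. If not, take exponents tending to $\sigma_c$ and intervals without maxima whose lengths tend to infinity. Translate their midpoints to zero. A subsequence converges to a solution of $G_{ss}+G=G^q$ on $\mathbb R$ with energy in $(-e_0,0)$. Such a solution is periodic and nonconstant, so it has strict maxima. This is a contradiction.

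Since $\nu\le C(\sigma-\sigma_c)$, there is $c>0$ such that, for $\sigma$ near $\sigma_c$,
$$\mathcal N(0,\sigma)\ge1+e^{c/(\sigma-\sigma_c)} .$$

**Conclusion.** Fix $\sigma$ near $\sigma_c$, and apply Step 3 to the path from $p=-r_*$, where $\mathcal N=1$, to $p=0$. For every $j$ with $1\le j<\mathcal N(0,\sigma)$, we get a profile with $p<0$ and $\mathcal N=j$. This gives the required number of profiles of type (P3).

Next fix $p=0$ and let $\sigma$ decrease from $\bar\sigma$. For every $j\ge\mathcal N(0,\bar\sigma)$, Steps 3 and 4 give a profile of type (P2) with $\mathcal N=j$ at the exponent
$$\sigma^{(j)}=\sup\{\sigma\in(\sigma_c,\bar\sigma]:\mathcal N(0,\sigma)>j\}.$$
These exponents are distinct and decreasing. They tend to $\sigma_c$, because $\mathcal N(0,\cdot)$ is locally bounded on $(\sigma_c,\bar\sigma]$. ∎
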